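\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\DeclareMathOperator{\Sym}{\mathbf{Sym}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\HD}{HD}
\newcommand{\LL}{\mathbf L}
\newcommand{\TT}{\mathbf T}
\newcommand{\tT}{\mathbf t}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\CCC}{\mathscr C}
\newcommand{\EEE}{\mathscr E}
\newcommand{\KKK}{\mathscr K}
\newcommand{\MMM}{\mathscr M}
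\newcommand{\SSS}{\mathscr S}
\newcommand{\jb}{\bar\jmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem*{defintro}{Definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[Optimal continuation of toric height zeta functions]
{The optimal continuation of motivic height zeta functions of split toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bilu and Faisant proved that the motivic height zeta function of a smooth projective
split toric variety, cleared of its main poles, converges for $|T|<\LL^{-1+\eta}$ for
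some $\eta>0$. For every such variety, we find the largest $\eta$ that is valid for all
source curves. It is given by a closed formula in terms of the fan, and every curve of
genus one shows that it cannot be increased. In the same sense, we determine the domain
of convergence of the multivariate series, which is an explicit polyhedron.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In the Batyrev--Manin--Peyre programme, the main term of a counting function comes from
the first poles of a height zeta function. The error term depends on how far the series
extends once these poles have been removed.

The purpose of this article is to answer the second question for the motivic height zeta
function of a split toric variety, by giving the continuation theorem of Bilu and Faisant
\cite{BF26} its sharp form.

\subsection*{The classical setting}

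For toric varieties, continuation slightly beyond the first pole is due to Batyrev and
Tschinkel over number fields \cite{BT98} and to Bourqui over global function fields
\cite{Bou11}. De la Bret\`eche obtained an error term with a power saving for split toric
varieties over $\QQ$ whose anticanonical bundle is globally generated \cite{dlB01}. For
the cubic surface $x_0^3=x_1x_2x_3$ he reached the exponent $7/8$ \cite{dlB98}.

\subsection*{Moduli spaces of curves and the motivic height zeta function}

Let $k$ be a field of characteristic zero. Let $\CCC$ be a smooth, projective,
geometrically irreducible $k$-curve of genus $g$, carrying a divisor $\mathfrak D_1$ of
degree one. Let $X$ be a smooth projective split toric variety of dimension $n\geq1$ and
Picard rank $r$, with open torus $U$ and cocharacter lattice $N$.

We denote by $(\rho_\alpha)_{\alpha\in I}$ the primitive generators of the rays of the fan,
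and by $\rho:\ZZ^I\to N$ the map sending the basis vector $e_\alpha$ to $\rho_\alpha$. Then
$\Pic(X)^\vee=\ker\rho$, and the anticanonical degree of $d\in\ker\rho$ is
$|d|=\sum_\alpha d_\alpha$. The morphisms $\CCC\to X$ of multidegree $d$ whose image meets
$U$ form a scheme of finite type $\Hom^d(\CCC,X)_U$. The motivic height zeta function and
its anticanonical specialisation are
\[
\zeta(\TT)=\sum_{d\in\NN^I\cap\ker\rho}[\Hom^d(\CCC,X)_U]\,\TT^d,
\qquad
\zeta(T)=\sum_{d\in\NN^I\cap\ker\rho}[\Hom^d(\CCC,X)_U]\,T^{|d|}.
\]
Their coefficients lie in $\MMM_k=\mathrm K_0\mathbf{Var}_k[\LL^{-1}]$, which is filtered by
virtual dimension. By \cite[Theorem 1]{BF26}, there are an integer $a$ and an unspecified
$\eta>0$ such that $(1-(\LL T)^a)^r\zeta(T)$ converges for $|T|<\LL^{-1+\eta}$ and does not
vanish at $\LL^{-1}$.

\subsection*{Split toric varieties and main results}

We call a subset $B\subset I$ \emph{free} if the $\rho_\beta$, $\beta\in B$, are linearly
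independent. A \emph{primitive collection} \cite{Bat91} is a minimal subset $P\subset I$
whose rays do not lie in a common cone of the fan. We put $e_P=\sum_{\alpha\in P}e_\alpha$.
A \emph{circuit} is the primitive generator of an extremal ray of the cone
$\{d\in\RR_{\geq0}^I\mid\rho(d)=0\}$.

\begin{defintro}
The \emph{atoms} are the vectors $e_\alpha$ and $e_P$. Their \emph{costs} are
$\kappa(e_\alpha)=1$ and $\kappa(e_P)=|P|-1$. For $\lambda\in\Pic(X)_\RR$, set
\[
\mu(\lambda)=\max\left\{\frac{\lambda(m+b)}{\kappa(m)}\ \middle|\
m\text{ an atom},\ b\in\RR_{\geq0}^I\text{ with free support},\ \rho(m+b)=0\right\}.
\]
This is a maximum over a finite non-empty set. We write $\mu_X=\mu(\omega_X^{-1})$, the
maximum of the numbers $|m+b|/\kappa(m)$.
\end{defintro}

\begin{theoremintro}[Optimal continuation]\label{thmA}
Let $a\geq1$ be a common multiple of the degrees $|c|$ of the circuits $c$, and write
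\[
(1-(\LL T)^a)^r\,\zeta(T)=\sum_{i\geq0}\mathfrak a_iT^i .
\]
\begin{enumerate}
\item For every curve $\CCC$ and every $i$,
\[
\dim\mathfrak a_i\leq\Big(1-\frac1{\mu_X}\Big)i+n+2g|I|+\frac{ar}{\mu_X}.
\]
In particular the series converges for $|T|<\LL^{-1+1/\mu_X}$. Its value at $\LL^{-1}$ is
non-zero.
\item If $g=1$, then $\dim\mathfrak a_i\geq(1-1/\mu_X)\,i-O(1)$ for infinitely many $i$.
This remains true if $(1-(\LL T)^a)^r$ is replaced by any non-zero element of $\ZZ[\LL T]$.
\end{enumerate}
\end{theoremintro}

Thus, for every $X$, the largest $\eta$ that works for all curves is exactly $1/\mu_X$.
Here are some values.
\[
\begin{array}{l|c}
X&\mu_X\\ \hline
\PP^n&n+1\\
\text{Hirzebruch surface }\mathbf F_e&e+2\\
\text{del Pezzo surface of degree six}&4\\
\text{minimal resolution of }x_0^3=x_1x_2x_3&8
\end{array}
\]
The second line shows that no $\eta>0$ works for all toric surfaces. The last line gives
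the same exponent $7/8$ as \cite{dlB98}.

For the multivariate series we use the variables $t_\alpha=\LL T_\alpha$. We say that
$\sum_d\mathfrak a_d\tT^d$ \emph{converges at} $\lambda\in\Pic(X)_\RR$ if
$\dim\mathfrak a_d+\lambda(d)\to-\infty$ as $|d|\to\infty$.

\begin{theoremintro}[Domain of convergence]\label{thmB}
Let $D=\prod_c(1-\tT^c)$, the product being over all circuits.
\begin{enumerate}
\item For every curve $\CCC$, the series $D\zeta$ converges at every $\lambda$ with
$\mu(\lambda)<1$.
\item If $g=1$, it converges at no $\lambda$ with $\mu(\lambda)>1$.
\end{enumerate}
\end{theoremintro}

Since $\mu(\lambda)\leq0$ when $-\lambda$ is effective, part (1) continues the height zeta
function of every big line bundle beyond the radius given by its Fujita invariant. The
proof also yields a rate for the stabilisation theorem \cite[Theorem 2]{BF26}: the error
has dimension at most $-\min_\alpha d_\alpha+O(1)$ (Corollary \ref{cor:rate}).

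Our last result concerns all curves of positive genus. For $d\in\NN^I$, let
$Y_d\subset\prod_\alpha\Sym^{d_\alpha}\CCC$ be the open set of tuples of effective divisors
$(E_\alpha)$ such that, for each primitive collection $P$, the $E_\alpha$ with
$\alpha\in P$ have no common point. For $x\in N$, put
\[
\zeta_x(T)=\sum_{d\in\NN^I,\ \rho(d)=x}[Y_d]\,T^{|d|}.
\]
Up to the action of $U$, this series counts the sections meeting the open orbit in all the
twists of $X\times\CCC$ by $U$-torsors of degree $x$.

\begin{theoremintro}[Twisted families]\label{thmC}
For every $x\in N$, the $i$-th coefficient of $(1-(\LL T)^a)^r\zeta_x(T)$ has dimension at
most $(1-1/\mu_X)i+O(1)$. If $g\geq1$, there is an $x\in N$ for which this dimension is at
least $(1-1/\mu_X)i-O(1)$ for infinitely many $i$.
\end{theoremintro}

The lower bound of Theorem \ref{thmA} cannot hold for every curve: if $\CCC=\PP^1$ and $X$
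is a Hirzebruch surface, the series is a polynomial \cite[Th\'eor\`eme 1.1]{Bou09}. For a
fixed curve of genus $g\geq2$, we prove optimality in the form of Theorem \ref{thmC}, and
for $\zeta$ itself when $X=\PP^n$ with $n\geq2$ (Example \ref{ex:Pn}). We do not know
whether Theorem \ref{thmA}(2) holds for all $X$ when $g\geq2$.

\subsection*{Relation with earlier works}

The closest work is \cite{BF26}, whose method is a motivic Poisson formula. Convergence at
$\LL^{-1}$ for $\CCC=\PP^1$ was obtained earlier by Bourqui \cite{Bou09} for Chow motives
and by Bilu, Das and Howe \cite{BDH22} in the ring of varieties. Stabilisation is due to
Faisant \cite{Fai25a,Fai25b}; the error estimate in \cite[\S7]{Fai25b} involves
$-\frac12\min_\alpha d_\alpha$. From these papers we take the parametrisation of morphisms
by tuples of divisors and the use of motivic Euler products \cite{Bil23}. Over finite
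fields, Herrero, Mart\'inez and Montero \cite{HMM24} give explicit regions of holomorphy
for toric varieties of Picard rank two.

\subsection*{Main ideas}

We write $\zeta$ as a sum of generating functions of lattice points in polyhedra, with
motivic coefficients of controlled dimension. The degree of such a generating function is
bounded in terms of the vertices of the polyhedron, so the radius of convergence is bounded
by a family of linear programmes. Duality shows that the optimum is always reached with a
single atom. This gives the formula for $\mu$.

For the lower bound, the difficulty is that many singular terms lie on the critical circle,
and they come with both signs. In genus one we have an exact formula for the Hodge--Deligne
realisation of $\zeta$. Taking leading coefficients in its two variables in turn leaves a
signed sum of Ehrhart polynomials. By reciprocity the constant term of this sum is, up to
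one global sign, the cardinality of a non-empty set.

\subsection*{Organisation of the paper}

Section \ref{sec:euler} expresses $\zeta$ through an Euler product over a power of the
Jacobian. Section \ref{sec:lp} studies the linear programme. The upper bounds are proved in
Section \ref{sec:upper}, the lower bounds in genus one in Section \ref{sec:lower}, and the
lower bound of Theorem \ref{thmC} in Section \ref{sec:twist}.

\subsection*{Notations and conventions}

We write $\dim\mathfrak a\leq i$ if $\mathfrak a$ is an integral combination of classes
$[Y]\LL^{-e}$ with $\dim Y-e\leq i$, and $\widehat{\MMM_k}$ for the corresponding completion.
As in \cite{BF26}, a series $\sum\mathfrak a_iT^i$ converges for $|T|<\LL^{-\sigma}$ if
$\limsup\dim(\mathfrak a_i)/i\leq\sigma$. We put $t=\LL T$.

For a linear form $s$ on $\RR^I$ we write $s_\alpha=s(e_\alpha)$. A class
$\lambda\in\Pic(X)_\RR$ is always lifted to such a form. The lift is integral if
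$\lambda\in\Pic(X)$, and it is $|\cdot|$ for $\omega_X^{-1}$. For integral $\lambda$, we
denote by $f(t^\lambda)$ the result of substituting $t^{\lambda_\alpha}$ for $t_\alpha$ in
$f$. We call $\lambda$ \emph{admissible} if it is integral, $\mu(\lambda)>0$, and
$\lambda(c)\neq0$ for every circuit $c$. The anticanonical class is admissible.

Vectors of $\RR^I$ are ordered coordinatewise. For $B\subset I$, $\cone(B)\subset N_\RR$ is
the cone generated by the $\rho_\beta$, $\beta\in B$. We call $B$ \emph{pointed} if no
non-zero $b\in\RR^B_{\geq0}$ satisfies $\rho(b)=0$, that is, if $B$ contains the support of
no circuit.

\section{Motivic Euler products above the Jacobian}\label{sec:euler}

In this section we factor the generating series of the varieties $Y_d$, keeping track of
linear equivalence classes.

\subsection{The convolution ring}

Let $J$ be the Jacobian of $\CCC$ and let $J_N=J\otimes_\ZZ N\simeq J^n$. We endow the
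$\MMM_k$-module $\mathscr R=\mathrm K_0\mathbf{Var}_{J_N}[\LL^{-1}]$ with the product
\[
[Y\xrightarrow{f}J_N]\,[Y'\xrightarrow{f'}J_N]=[Y\times_kY'\xrightarrow{f+f'}J_N],
\]
and filter it by the dimension over $k$ of the total spaces. There are two $\MMM_k$-linear
maps $\mathscr R\to\MMM_k$, neither of which increases dimension: the fibre at the origin
$\mathfrak a\mapsto\mathfrak a_{|0}$, and the map that forgets the morphism to $J_N$. The
second is a ring morphism.

For $x\in N$, map $\Sym^i\CCC$ to $J_N$ by $E\mapsto[E-i\mathfrak D_1]\otimes x$, and put
\[
Z_x(T)=\sum_{i\geq0}[\Sym^i\CCC\to J_N]\,T^i,\qquad
\varepsilon_x=[J\xrightarrow{\ \otimes x\ }J_N].
\]
The divisor $\mathfrak D_1$ ensures that a Poincar\'e bundle exists. By Riemann--Roch,
\begin{equation}\label{eq:RR}
[\Sym^i\CCC\to J_N]=[\PP^{i-g}]\,\varepsilon_x\qquad\text{for }i\geq\max(2g-1,0).
\end{equation}

\subsection{Factorisation}

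Let $F(\TT)$ be the sum of the monomials $\TT^m$ such that the support of $m\in\NN^I$
contains no primitive collection. There are unique integers $\gamma_m$ such that
\[
F(\TT)=\prod_{m\in\NN^I\setminus\{0\}}(1-\TT^m)^{-\gamma_m}.
\]
Let $\SSS=\{m\mid\gamma_m\neq0\}$.

\begin{lemma}\label{lem:gamma}
We have $\gamma_{e_\alpha}=1$ and $\gamma_{e_P}=-1$. Every $m\in\SSS$ with $|m|\geq2$
dominates a sum of at least $|m|/|I|$ vectors of the form $e_P$.
\end{lemma}

\begin{proof}
Grouping monomials by their support gives
\[
Q:=F\prod_\alpha(1-T_\alpha)
=1-\sum_{A}\prod_{\alpha\in A}T_\alpha\prod_{\alpha\notin A}(1-T_\alpha),
\]
where $A$ runs over the subsets of $I$ containing a primitive collection. So each exponent
of $Q-1$ lies in $\{0,1\}^I$ and dominates some $e_P$. The vectors $e_P$ are the minimal
exponents, and their coefficient is $-1$. The product expansion of $Q$ only involves the
monoid generated by the exponents of $Q-1$, and the lemma follows.
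\end{proof}

We map $Y_d$ to $J_N$ by
$(E_\alpha)\mapsto\sum_\alpha[E_\alpha-d_\alpha\mathfrak D_1]\otimes\rho_\alpha$.

\begin{proposition}\label{prop:euler}
In $\mathscr R[[\TT]]$ we have
\begin{equation}\label{eq:euler}
\sum_{d\in\NN^I}[Y_d\to J_N]\,\TT^d=\prod_{m\in\SSS}Z_{\rho(m)}(\TT^m)^{\gamma_m}.
\end{equation}
If $\rho(d)=0$, then $[\Hom^d(\CCC,X)_U]=(\LL-1)^n[Y_d\to J_N]_{|0}$.
\end{proposition}

\begin{proof}
The first assertion is a case of the multiplicativity of motivic Euler products
\cite{GLM04,Bil23}. We recall the argument. Given $f=1+\sum_{m\neq0}f_m\TT^m$ with
$f_m\in\NN$, choose $f_m$ colours of degree $m$ for each $m$. Let $\operatorname{Eul}(f)$ be
the generating series of the varieties of finite subsets of $\CCC$ with coloured points,
graded by total degree. These varieties map to $J_N$, a point $v$ with a colour of degree
$m$ contributing $[v-\mathfrak D_1]\otimes\rho(m)$.

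A colour for $ff'$ is a colour for $f$, a colour for $f'$, or one of each. Separating the
two kinds of colours defines a morphism over $J_N$ from configurations for $ff'$ to pairs
of configurations for $f$ and $f'$. It is bijective on geometric points, hence a piecewise
isomorphism in characteristic zero. So $\operatorname{Eul}$ is multiplicative. Stratifying
by multiplicities shows that $\operatorname{Eul}((1-\TT^m)^{-1})=Z_{\rho(m)}(\TT^m)$ and that
$\operatorname{Eul}(F)$ is the left side of \eqref{eq:euler}. It remains to apply
$\operatorname{Eul}$ to
\[
F\prod_{\gamma_m<0}(1-\TT^m)^{\gamma_m}=\prod_{\gamma_m>0}(1-\TT^m)^{-\gamma_m}.
\]

The second assertion is the usual parametrisation \cite{Fai25b,BF26}. Over any extension
$k'$ of $k$, a morphism meeting $U$ is an element of $k'(\CCC)^\times\otimes N$. Its divisor
is uniquely of the form $\sum E_\alpha\otimes\rho_\alpha$ with $(E_\alpha)\in Y_d(k')$, and
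the $E_\alpha$ are the pull-backs of the toric divisors. A tuple arises in this way exactly
when it maps to $0\in J_N$, and the corresponding morphisms form a trivial $U$-torsor.
\end{proof}

\section{A linear programme attached to the fan}\label{sec:lp}

This section is combinatorial. We fix $\lambda\in\Pic(X)_\RR$.

\subsection{Relations and duality}

Put $\kappa(m)=|m|-1$ for all $m\in\SSS$ with $|m|\geq2$. For a finitely supported
$j:\SSS\to\RR_{\geq0}$, write
\[
\jb=\sum_mj_m\,m\in\RR^I,\qquad\kappa(j)=\sum_mj_m\,\kappa(m).
\]

\begin{definition}
A \emph{relation} is a pair $(b,j)$, where $j\neq0$, the vector $b\in\RR_{\geq0}^I$ has free
support, and $\rho(b+\jb)=0$. Its \emph{slope} is $\lambda(b+\jb)/\kappa(j)$.
\end{definition}

By Lemma \ref{lem:gamma}, each $m\in\SSS$ is a sum of atoms whose costs add up to
$\kappa(m)$. So every slope occurs with $j$ supported on atoms and $\kappa(j)=1$. These
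relations form a compact set, hence there is a largest slope $\mu\geq\mu(\lambda)$. A relation
of slope $\mu$ is called \emph{extremal}. Apart from Corollary \ref{cor:mu}, we assume in
this section that $\mu>0$.

For $B\subset I$, let $\KKK(B)$ be the polyhedron of linear forms $s$ on $\RR^I$ that agree
with $|\cdot|-\lambda/\mu$ on $\ker\rho$ and satisfy
\[
s_\alpha\geq0\ \ (\alpha\in I),\qquad s(e_P)\geq1\ \ (P\text{ primitive}),\qquad
s_\beta\geq1\ \ (\beta\in B).
\]
The \emph{slack} of $m\in\SSS$ is $\slk_s(m)=s(m)-|m|+\kappa(m)$. It equals $s_\alpha$ if
$m=e_\alpha$, and $s(m)-1$ otherwise. For $s\in\KKK(B)$, Lemma \ref{lem:gamma} gives
\begin{equation}\label{eq:slackbound}
\slk_s(m)\geq\max\big(0,\ |m|/|I|-1\big).
\end{equation}
Moreover, whenever $\rho(b+\jb)=0$,
\begin{equation}\label{eq:slack}
\kappa(j)-\frac{\lambda(b+\jb)}{\mu}=\sum_\beta b_\beta(s_\beta-1)+\sum_mj_m\slk_s(m).
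\end{equation}

\begin{lemma}\label{lem:dual}
Let $B$ be pointed. Then $\KKK(B)\neq\varnothing$. If $s_\alpha<1$ for all $s\in\KKK(B)$,
then $-\rho_\alpha\in\cone(B)$.
\end{lemma}

\begin{proof}
Consider the orthant of pairs $(b,j)$ with $b\in\RR^B_{\geq0}$ and $j$ supported on atoms.
For fixed $j$, the equation $\rho(b+\jb)=0$ defines a bounded polyhedron whose vertices have
free support. Hence $\mu\kappa(j)-\lambda(b+\jb)\geq0$ whenever this equation holds. By
Farkas' lemma, there is a linear form $u$ on $N_\RR$ such that
$\mu\kappa(j)-(\lambda-u\circ\rho)(b+\jb)\geq0$ on the whole orthant. Then
$s=|\cdot|-(\lambda-u\circ\rho)/\mu$ lies in $\KKK(B)$.

If $-\rho_\alpha\notin\cone(B)$, then $B\cup\{\alpha\}$ is pointed. Any element of
$\KKK(B\cup\{\alpha\})\subset\KKK(B)$ has $s_\alpha\geq1$.
\end{proof}

\subsection{Reduction to one atom}

Let $(b,j)$ be extremal, let $B=\supp b$, and let $V\subset N_\RR$ be the span of $\cone(B)$.
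We will use two facts.
\begin{itemize}
\item[(a)] On $\KKK(B)$ we have $s_\beta=1$ for $\beta\in B$, and $\slk_s(m)=0$ for
$m\in\supp j$.
\item[(b)] If $\rho(d)\in V$, then $s(d)$ does not depend on $s\in\KKK(B)$.
\end{itemize}
The first follows from \eqref{eq:slack}. The second follows from the first, since $d$ is
congruent to an element of $\RR^B$ modulo the kernel of $\rho$.

\begin{lemma}\label{lem:P}
Let $P$ be a primitive collection such that $s(e_P)=1$ on $\KKK(B)$ and
$-\rho(e_P)\notin\cone(B)$. Then there are $\alpha\in P$ and $s\in\KKK(B)$ with $s_\alpha=1$
such that every $\alpha'\in P\setminus\{\alpha\}$ satisfies
\[
s_{\alpha'}=0,\qquad-\rho_{\alpha'}\in\tau_{\alpha'}\rho_\alpha+\cone(B)
\quad\text{for some }\tau_{\alpha'}\geq0.
\]
\end{lemma}

\begin{proof}
Choose $\alpha\in P$ with $-\rho_\alpha\notin\cone(B)$. Then $B'=B\cup\{\alpha\}$ is pointed.
On $\KKK(B')$ we have $s_\alpha\geq1$, $s_{\alpha'}\geq0$ and $s(e_P)=1$, so $s_\alpha=1$ and
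$s_{\alpha'}=0$. Now apply Lemma \ref{lem:dual} to $B'$.
\end{proof}

\begin{proposition}\label{prop:one}
There is an extremal relation $(b',j')$ with $\supp b'\subset B$ and with $j'$ supported on
a single atom.
\end{proposition}

\begin{proof}
By (a) and \eqref{eq:slack}, it suffices to find an atom $m$ whose slack vanishes on
$\KKK(B)$ and such that $-\rho(m)\in\cone(B)$. Suppose there is none. By Lemma
\ref{lem:dual}, no coordinate $s_\alpha$ vanishes identically on $\KKK(B)$.

Take $m\in\supp j$. Its slack vanishes on $\KKK(B)$, so $|m|\geq2$ and $m\geq e_P$ for some
$P$. Then $s(e_P)=1$ and $s(m-e_P)=0$ on $\KKK(B)$, so $m=e_P$. By assumption
$-\rho(e_P)\notin\cone(B)$, and Lemma \ref{lem:P} provides $\alpha$ and $s$.

For $\alpha'\in P\setminus\{\alpha\}$ we have $\rho_{\alpha'}\notin V$, since otherwise the
coordinate $s_{\alpha'}$ would vanish identically by (b). Thus, modulo $V$, these vectors are
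all non-zero negative multiples of $\rho_\alpha$. It follows that
$B\cup(P\setminus\{\alpha\})$ is pointed. Let $s'\in\KKK(B\cup(P\setminus\{\alpha\}))$. As
$s'(e_P)=1$, we get $P=\{\alpha,\alpha'\}$, $s'_{\alpha'}=1$ and $s'_\alpha=0$.

By (b), $s$ and $s'$ agree on $e_{\alpha'}+\tau_{\alpha'}e_\alpha$. Hence $\tau_{\alpha'}=1$
and $-\rho(e_P)\in\cone(B)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:mu}
If $\mu>0$, then $\mu=\mu(\lambda)$. In all cases, every relation satisfies
$\lambda(b+\jb)\leq\max(\mu(\lambda),0)\,\kappa(j)$.\qed
\end{cor}

\subsection{Critical flats}\label{subsec:flats}

Assume now that $\lambda$ is admissible. The \emph{rank} of a relation $(b,j)$ is the
dimension of the span of the $\rho_\beta$, $\beta\in\supp b$, and the $\rho(m)$,
$m\in\supp j$. Let $q$ be the least rank of an extremal relation.

Let $(b,j)$ be extremal of rank $q$, with $B$ and $V$ as above. Proposition \ref{prop:one}
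gives $|B|\geq q$. So $\dim V=q$, and $V$ contains $\rho(m)$ for all $m\in\supp j$. Let $u$
be the linear form on $V$ such that $u(\rho_\beta)=\lambda_\beta$ for $\beta\in B$.

\begin{definition}
A pair $\Phi=(V,u)$ obtained in this way is a \emph{critical flat}. We put
$w=\lambda-u\circ\rho$ on $\rho^{-1}(V)$, and
\[
I_\Phi^0=\{\alpha\mid\rho_\alpha\in V,\ w(e_\alpha)=0\},\qquad
I_\Phi^+=\{\alpha\mid\rho_\alpha\in V,\ w(e_\alpha)>0\}.
\]
An element $m\in\SSS$ is \emph{tight} for $\Phi$ if $\rho(m)\in V$ and $w(m)=\mu\kappa(m)$.
\end{definition}

There are finitely many critical flats. Each $I^0_\Phi$ is pointed, because $\lambda$
vanishes on no circuit. Every $s\in\KKK(B)$ equals $|\cdot|-w/\mu$ on $\rho^{-1}(V)$. So the
tight elements are the $m$ with $\rho(m)\in V$ and zero slack. They include $\supp j$, and
there are finitely many of them by \eqref{eq:slackbound}. We also note the following fact.
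\begin{itemize}
\item[(c)] A relation $(b',j')$ with $\supp b'\subset I_\Phi^0$ and $j'$ supported on tight
elements is extremal, and $\supp b'$ indexes a basis of $V$.
\end{itemize}
Indeed, $\lambda(b'+\jb')=w(b'+\jb')=\mu\kappa(j')$, and the rank is at most $q$.

\begin{proposition}\label{prop:tight}
Let $\Phi=(V,u)$ be a critical flat.
\begin{enumerate}
\item Every tight $m$ with $|m|\geq2$ dominates a tight atom $e_P$.
\item If $m$ is a tight atom, then $-\rho(m)$ lies in the interior of $\cone(I^0_\Phi)$
in $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $m=e_P+m'$ with $m'\geq0$. On $\KKK(B)$ we have $s(e_P)=1$ and $s(m')=0$. By Lemma
\ref{lem:dual}, $\rho_\alpha\in V$ for all $\alpha\in\supp m'$. So $\rho(e_P)\in V$, and
$e_P$ is tight.

(2) By Carath\'eodory's theorem and (c), it is enough to show that
$-\rho(m)\in\cone(I_\Phi^0)$. For $m=e_\alpha$ this follows from Lemma \ref{lem:dual}. Let
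$m=e_P$ and suppose that $-\rho(e_P)\notin\cone(B)$. With the notation of Lemma \ref{lem:P},
\[
-\rho(e_P)\in\Big(\sum_{\alpha'}\tau_{\alpha'}-1\Big)\rho_\alpha+\cone(B).
\]
The coefficient of $\rho_\alpha$ must be non-zero, so $\rho_\alpha\in V$. Hence
$\alpha\in I_\Phi^0$, and all the $e_{\alpha'}$ with $\alpha'\in P\setminus\{\alpha\}$ are
tight.

Fix such an $\alpha'$. By the case already treated, the polytope
$\{b'\in\RR_{\geq0}^{I^0_\Phi}\mid\rho(b')=-\rho_{\alpha'}\}$ contains a point with positive
coordinates. So it has a vertex $b'$ with $b'_\alpha>0$, and $\lambda(e_{\alpha'}+b')=\mu$.
Now exchange the roles of $\alpha$ and $\alpha'$: the vector $(e_{\alpha'}+b')/b'_\alpha$ is
the sum of the atom $e_\alpha$ and of a non-negative vector with free support. Therefore
$\mu/b'_\alpha\leq\mu$, that is, $b'_\alpha\geq1$. It follows that
\[
-\rho_{\alpha'}-\rho_\alpha=\rho(b'-e_\alpha)\in\cone(I_\Phi^0).
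\]
The opposites of the remaining rays of $P$ also lie in this cone, which proves the claim.
\end{proof}

\begin{notation}\label{not:E}
We define $\kappa_0\geq1$, $\delta\in\{0,1\}$ and sets $\EEE_\Phi$ of tight atoms.

If some $e_P$ is tight for some critical flat, let $\kappa_0$ be the least cost of such an
$e_P$, over all flats. Let $\EEE_\Phi$ be the set of the $e_P$ of cost $\kappa_0$ that are
tight for $\Phi$, and put $\delta=1$. By Proposition \ref{prop:tight}(1), any tight
$m\notin\EEE_\Phi$ with $|m|\geq2$ has $\kappa(m)>\kappa_0$.

Otherwise all tight elements are of the form $e_\alpha$, by the same proposition. Then let
$\EEE_\Phi$ be the set of all elements tight for $\Phi$, and put $\kappa_0=1$ and $\delta=0$.

In both cases $\EEE_\Phi\neq\varnothing$ for at least one $\Phi$.
\end{notation}

\section{Continuation of the motivic height zeta function}\label{sec:upper}

We first recall what we need about lattice points; see \cite{Sta82,BP99} for the general
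theory. We then prove all the upper bounds.

\subsection{Generating functions of polyhedra}

For $A\subset I$ and $x\in N$, put
\[
\Pi_{A,x}=\{b\in\RR_{\geq0}^A\mid\rho(b)=x\},\qquad
W_{A,x}=\sum_{b\in\ZZ_{>0}^A,\ \rho(b)=x}\tT^b,\qquad W_x=\sum_{A\subset I}W_{A,x}.
\]
The vertices of $\Pi_{A,x}$ are its points with free support.

\begin{lemma}\label{lem:W}
The series $W_{A,x}$ is a finite sum of terms $\tT^v/\prod_{c\in\Gamma}(1-\tT^c)$. Here
$\Gamma$ is a set of at most $r$ circuits, and $v$ is the sum of a convex combination of
vertices of $\Pi_{A,x}$ and of an element of $\sum_{c\in\Gamma}[0,1]c$.

In particular, for admissible $\lambda$, the degree of the rational function
$W_{A,x}(t^\lambda)$ is at most the maximum of $\lambda$ on the vertices.
\end{lemma}

\begin{proof}
The extremal rays of the cone
$\{(b,\tau)\in\RR^A_{\geq0}\times\RR_{\geq0}\mid\rho(b)=\tau x\}$ are generated by the
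vertices, placed at $\tau=1$, and by the circuits supported in $A$, placed at $\tau=0$.
Triangulate this cone without adding rays. The locus where all coordinates are positive is a
disjoint union of relatively open simplicial cones. Consider one of them, and let $\Gamma$ be
its set of circuits, which are linearly independent. Each of its lattice points with $\tau=1$
is uniquely of the form $v+\sum_{c\in\Gamma}n_cc$, where $n_c\in\NN$ and the coordinates of
$v$ along $\Gamma$ lie in $(0,1]$. There are finitely many such $v$.
\end{proof}

The next lemma is used only for the lower bounds.

\begin{lemma}\label{lem:lead}
Let $\lambda$ be admissible, let $\Pi_{A,x}\neq\varnothing$, and let $h$ be the maximum of
$\lambda$ on its vertices. Assume that the support of every vertex with $\lambda=h$ indexes a
basis of the span $V$ of $\cone(A)$. Let $\mathscr U$ be the set of linear forms $u$ on $V$
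such that $u(\rho_\alpha)\leq\lambda_\alpha$ for all $\alpha\in A$, with equality on the
support of one of these vertices. Put $A_u=\{\alpha\in A\mid u(\rho_\alpha)=\lambda_\alpha\}$.
Then the coefficient of $t^h$ in the expansion of $W_{A,x}(t^\lambda)$ at $t=\infty$ is
\[
\sum_{u\in\mathscr U}(-1)^{|A\setminus A_u|}\ \#\{b\in\ZZ_{>0}^{A_u}\mid\rho(b)=x\}.
\]
\end{lemma}

\begin{proof}
We use Brion's theorem \cite{Bri88}, \cite[Theorem 3.5]{BP99}: the generating function of the
lattice points of a rational polyhedron without lines is, as a rational function, the sum of
those of its tangent cones at the vertices. Apply it to
$\{b\in\RR^A\mid b\geq\epsilon,\ \rho(b)=x\}$, where $\epsilon\in\QQ_{>0}^A$ is small and
generic. This gives $W_{A,x}=\sum_BS_{A,B}$, where $B\subset A$ runs over the bases of $V$
with $x-\rho(\epsilon)\in\cone(B)$, and $S_{A,B}$ is the generating function of
\[
\{b\in\ZZ^A\mid\rho(b)=x,\ b_\alpha>0\text{ for }\alpha\notin B\}.
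\]
All these $B$ satisfy $x\in\cone(B)$, and every basis with $x$ interior to $\cone(B)$ occurs.

Fix $B$. Define $u$ by $u(\rho_\beta)=\lambda_\beta$ for $\beta\in B$, and put
$w_\alpha=\lambda_\alpha-u(\rho_\alpha)$. Then $u(x)$ is the value of $\lambda$ at the vertex
of $\Pi_{A,x}$ supported in $B$, so $u(x)\leq h$. For $M$ divisible enough and
$\alpha\in A\setminus B$, let $f_\alpha$ be the element of $\ker\rho$ in $Me_\alpha+\ZZ^B$.
Then
\[
S_{A,B}=\frac{\sum_v\tT^v}{\prod_{\alpha\in A\setminus B}(1-\tT^{f_\alpha})},\qquad
\lambda(f_\alpha)=Mw_\alpha,\qquad
\lambda(v)=u(x)+\sum_{\alpha\in A\setminus B}w_\alpha v_\alpha,
\]
where $v\in\ZZ^A$ runs over the solutions of $\rho(v)=x$ with $1\leq v_\alpha\leq M$ for
$\alpha\notin B$.

Substitute $t_\alpha=t^{\lambda_\alpha}\xi_\alpha$, with new indeterminates $\xi_\alpha$. The
degree of $S_{A,B}$ in $t$ is at most $u(x)$, and it is strictly smaller if some
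$w_\alpha<0$. If all $w_\alpha\geq0$, the coefficient of $t^{u(x)}$ comes from the $v$ with
$v_\alpha=M$ for all $\alpha\notin A_u$. Subtracting the corresponding $f_\alpha$ from $v$
shows that this coefficient is $(-1)^{|A\setminus A_u|}S_{A_u,B}(\xi)$.

Thus only the forms $u\in\mathscr U$ contribute to $t^h$. For such a $u$, any basis
$B\subset A_u$ with $x\in\cone(B)$ gives a vertex with $\lambda=h$, so $x$ is interior to
$\cone(B)$. Hence all these bases occur. By Brion's theorem for $A_u$, the corresponding
$S_{A_u,B}(\xi)$ add up to $W_{A_u,x}(\xi)$, which is a polynomial since $A_u$ is pointed.
Finally, $\lambda$ vanishes on no circuit, so Lemma \ref{lem:W} shows that the expansion of
$W_{A,x}$ at $t=\infty$ commutes with setting $\xi=1$.
\end{proof}

\subsection{Upper bounds}

Multiply \eqref{eq:euler} by $\prod_\alpha(1-t_\alpha)$ and expand each factor. The
coefficient of $t_\alpha^i$ in $(1-t_\alpha)Z_{\rho_\alpha}(T_\alpha)$ has dimension at most
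$0$. By \eqref{eq:RR} it equals $\LL^{-i}\varepsilon_{\rho_\alpha}$ for $i\geq2g$. So its
dimension is always at most $2g-i$. For $|m|\geq2$, the coefficient of $\tT^{im}$ in
$Z_{\rho(m)}(\TT^m)^{\gamma_m}$ has dimension at most $i-i|m|=-i\kappa(m)$. Therefore
\begin{equation}\label{eq:G}
\sum_d[Y_d\to J_N]\,\TT^d=\frac{\sum_{j\in\NN^{(\SSS)}}G_j\,\tT^{\jb}}{\prod_\alpha(1-t_\alpha)},
\qquad\dim G_j\leq2g|I|-\kappa(j).
\end{equation}
Only finitely many $j\in\NN^{(\SSS)}$ have a given cost. By Proposition \ref{prop:euler},
\begin{equation}\label{eq:zetaW}
\zeta=(\LL-1)^n\sum_{j\in\NN^{(\SSS)}}(G_j)_{|0}\ \tT^{\jb}\,W_{-\rho(\jb)} .
\end{equation}

\begin{cor}\label{cor:rate}
Let $\mathfrak c=(\LL-1)^n\sum_j(G_j)_{|0}\in\widehat{\MMM_k}$. For all
$d\in\NN^I\cap\ker\rho$,
\[
\dim\Big([\Hom^d(\CCC,X)_U]\,\LL^{-|d|}-\mathfrak c\Big)\leq n+2g|I|-1-\min_\alpha d_\alpha .
\]
\end{cor}

\begin{proof}
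The normalised class is the sum of the terms of $\mathfrak c$ with $\jb\leq d$. Every
$m\in\SSS$ satisfies $\kappa(m)\geq\max_\alpha m_\alpha$. So each omitted $j$ has
$\kappa(j)>\min_\alpha d_\alpha$.
\end{proof}

In particular, $\mathfrak c$ is the limit of the normalised classes, which is computed and
shown to be non-zero in \cite{Fai25b} and \cite[Theorem 2]{BF26}.

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
By Lemma \ref{lem:W} and Corollary \ref{cor:mu}, $D\,\tT^{\jb}W_{-\rho(\jb)}$ is a polynomial
with integer coefficients. Its exponents $d$ satisfy
$\lambda(d)\leq\max(\mu(\lambda),0)\kappa(j)+O(1)$. The result follows from \eqref{eq:G} and
\eqref{eq:zetaW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
Take $\lambda=|\cdot|$ and set every $t_\alpha$ equal to $t$. For the same reasons,
$(1-t^a)^r\,t^{|\jb|}W_{-\rho(\jb)}$ is a polynomial of degree at most $ar+\mu_X\kappa(j)$.
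So only the $j$ with $\kappa(j)\geq(i-ar)/\mu_X$ contribute to the coefficient of $t^i$. With
\eqref{eq:G}, this gives the bound.

It remains to evaluate at $t=1$. Given $x\in N$, choose $d,d'\in\NN^I$ with
$\rho(d)=x=-\rho(d')$. For real $0<t<1$ we have $t^{|d|}W_0\leq W_x\leq t^{-|d'|}W_0$. So the
value of $(1-t^a)^rW_x$ at $t=1$ does not depend on $x$. It is a positive integer, because
$W_0$ enumerates the lattice points of a cone of dimension $r$. The value of the series at
$\LL^{-1}$ is therefore a positive integral multiple of $\mathfrak c$. By the formula of
\cite[Theorem 2]{BF26}, $\mathfrak c$ is $[J]^r$ times a unit. So its Hodge--Deligne
realisation is non-zero, and it is not a torsion element.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmC}]
Apply the forgetful map to \eqref{eq:G}. This expresses $\zeta_x$ as in \eqref{eq:zetaW},
with $W_{x-\rho(\jb)}$ in place of $W_{-\rho(\jb)}$. Choose one $s\in\KKK(B)$ for each free
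$B$. When $\rho(b+\jb)=x$, the two sides of \eqref{eq:slack} differ by a constant that depends
only on $s$ and $x$. Hence all vertices $b$ satisfy $|b+\jb|\leq\mu_X\kappa(j)+O(1)$, and we
conclude as before.
\end{proof}

\begin{example}\label{ex:Pn}
Let $X=\PP^n$ with $n\geq2$, and let $\CCC$ be arbitrary. Then $\SSS$ consists of the
$e_\alpha$ and of $e_I$, and $Z_0$ is the Kapranov zeta function of $\CCC$. By \eqref{eq:RR}
and Proposition \ref{prop:euler}, the class of the morphisms of multidegree $(i,\dots,i)$ is
\[
\mathfrak c\,\LL^{(n+1)i}-\frac{(n+1)\,[J]\,\LL^{n(i+1-g)}}{(\LL-1)\,Z_0(\LL^{-n})}
\]
up to a term of dimension at most $(n-1)i+O(1)$. So the exponent $1/\mu_X=1/(n+1)$ and the
rate of Corollary \ref{cor:rate} are optimal for every curve.
\end{example}

\section{Analysis of the critical circle in genus one}\label{sec:lower}

In this section we prove Theorems \ref{thmA}(2) and \ref{thmB}(2).

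\subsection{The Hodge--Deligne realisation}

After a change of variables, the Hodge--Deligne polynomial is the ring morphism
$\HD:\MMM_k\to\ZZ[y^{\pm1},L^{\pm1}]$ given on smooth projective varieties by
\[
\HD[Y]=\sum_{i,i'}(-1)^{i+i'}\,h^{i'}(Y,\Omega^i_Y)\,L^i\,y^{i-i'}
\]
(see \cite{Bit04}). It sends $\LL$ to $L$, it is invariant under extension of $k$, and it
satisfies $\deg_L\HD(\mathfrak a)\leq\dim\mathfrak a$. So it extends to
$\widehat{\MMM_k}\to\QQ(y)((L^{-1}))$. By \cite{Mac62}, it sends $\sum_i[\Sym^i\CCC]T^i$ to
\[
Z(T)=\frac{(1-yLT)^g(1-T/y)^g}{(1-T)(1-LT)}.
\]

\subsection{An exact formula}

Assume that $g=1$. Put $\theta=(1-y)(1-(yL)^{-1})$, so that $\HD[J]=\theta L$. For
$j\in\NN^{(\SSS)}$, let $z_j$ be the product, over the $m\in\SSS$ with $|m|\geq2$, of the
coefficients of $\tau^{j_m}$ in $Z(\tau/L)^{\gamma_m}$. It is a polynomial in $L^{-1}$. Its
constant term $z_j^0\in\ZZ[y]$ is the product of the coefficients of $\tau^{j_m}$ in
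\begin{equation}\label{eq:z0}
\Big(\frac{1-y\tau}{1-\tau}\Big)^{\gamma_m}.
\end{equation}

Let $\mathscr P$ be the set of pairs $(A,j)$ with $A\subset I$, $j\in\NN^{(\SSS)}$, and
$j_{e_\alpha}=0$ for $\alpha\notin A$. Consider the sublattice of $N$ generated by the
$\rho_\alpha$, $\alpha\in A$, and the $\rho(m)$, $m\in\supp j$. Let $\rk(A,j)$ be its rank and
$\ind(A,j)$ its index in its saturation.

\begin{proposition}\label{prop:exact}
If $g=1$, then
\[
\HD\zeta=(L-1)^n\sum_{(A,j)\in\mathscr P}\ind(A,j)^2\ \theta^{|A|-\rk(A,j)}\,
L^{-\rk(A,j)-\kappa(j)}\,z_j\ \tT^{\jb}\,W_{A,-\rho(\jb)} .
\]
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. By \eqref{eq:RR},
\[
Z_x(T)=1+\frac{\varepsilon_x\,T}{(1-T)(1-\LL T)}.
\]
Since $\varepsilon_x^2=[J]\varepsilon_x$, for each $\gamma\in\ZZ$ we get
$Z_x^\gamma=1+\varepsilon_x\Psi_\gamma$, where $\Psi_\gamma\in\MMM_k[[T]]$ satisfies
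$\HD\Psi_\gamma=(Z^\gamma-1)/(\theta L)$.

Let $S\subset\SSS$ be finite, and define $\rk(S)$ and $\ind(S)$ from the lattice generated by
$\rho(S)$. The fibre at $0$ of $\prod_{m\in S}\varepsilon_{\rho(m)}$ is the kernel of
$J^S\to J_N$. By the Smith normal form, its class is $\ind(S)^2[J]^{|S|-\rk(S)}$. Expanding
\eqref{eq:euler}, we find that $\HD\zeta$ is the part with exponents in $\ker\rho$ of
\[
(L-1)^n\sum_S\ind(S)^2(\theta L)^{-\rk(S)}\prod_{m\in S}\big(Z(\TT^m)^{\gamma_m}-1\big).
\]
Put $A=\{\alpha\mid e_\alpha\in S\}$. For $\alpha\in A$ we use
\[
Z(T_\alpha)-1=\frac{\theta\,t_\alpha}{(1-t_\alpha)(1-t_\alpha/L)}
=\theta\sum_{b_\alpha\geq1}\ \sum_{i\geq0}L^{-i}\,t_\alpha^{b_\alpha+i},
\]
with $i=j_{e_\alpha}$. For $|m|\geq2$ we use $\TT^m=L^{-1}\cdot L^{-\kappa(m)}\tT^m$. This
gives the formula.
\end{proof}

\subsection{Non-cancellation}

Let $\lambda$ be admissible and let $\mu=\mu(\lambda)$. We use the notation of
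\S\ref{subsec:flats}. Fix a non-zero $p_0\in\ZZ[t]$, and let $p=p_0(t)D(t^\lambda)$, a
non-zero Laurent polynomial. By Theorem \ref{thmB}(1), $D\zeta$ converges at $0$. So we can
write
\[
p_0(t)\cdot(D\zeta)(t^\lambda)=\sum_{i\in\ZZ}\mathfrak b_i\,t^i,\qquad
\mathfrak b_i\in\widehat{\MMM_k}.
\]

\begin{proposition}\label{prop:lower}
If $g=1$, there are infinitely many integers $\ell>0$ such that $\mu\ell\in\ZZ$ and
\[
\dim\mathfrak b_{\deg p+\mu\ell}\geq n-q-\ell .
\]
\end{proposition}

\begin{proof}
We compute the coefficient of $L^{n-q-\ell}$ in $\HD\mathfrak b_{\deg p+\mu\ell}$. The term
$(A,j)$ of Proposition \ref{prop:exact} has degree at most $n-\rk(A,j)-\kappa(j)$ in $L$. We
may therefore multiply by $D$ and specialise term by term.

\smallskip\noindent\emph{Step 1: only pairs of rank $q$ contribute.}
We discard the pairs with $\Pi_{A,-\rho(\jb)}=\varnothing$, whose terms vanish. For the others,
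put
\[
\df(A,j)=\kappa(j)-\max_b\lambda(b+\jb)/\mu\ \geq0,
\]
where $b$ runs over the vertices of $\Pi_{A,-\rho(\jb)}$. By Lemma \ref{lem:W}, a pair
contributes to $t^{\deg p+\mu\ell}$ only if $\kappa(j)\geq\ell+\df(A,j)$. Its contribution
then has degree at most $n-\rk(A,j)-\ell-\df(A,j)$ in $L$.

We claim that only finitely many pairs satisfy $\rk(A,j)<q$ and $\df(A,j)\leq q$. By
\eqref{eq:slackbound} and \eqref{eq:slack}, the second condition bounds $|m|$ for
$m\in\supp j$. So there are finitely many possibilities for $A$ and $\supp j$. Fix one of them.
No relation supported in these sets is extremal, because the rank is less than $q$. By
compactness, their slopes are at most some $\mu'<\mu$. Hence
$\df(A,j)\geq(1-\mu'/\mu)\kappa(j)$, which bounds $j$ and proves the claim.

For large $\ell$, the coefficient we want thus comes only from the pairs with
\[
\rk(A,j)=q,\qquad\df(A,j)=0,\qquad\kappa(j)=\ell.
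\]

\smallskip\noindent\emph{Step 2: a sum over critical flats.}
For such a pair, each vertex $b$ maximising $\lambda$ gives an extremal relation $(b,j)$ of
rank at most $q$. So $\supp b$ has $q$ elements, and it indexes a basis of the span $V$ of
$\cone(A)$. Lemma \ref{lem:lead} applies. Each $u\in\mathscr U$ defines a critical flat
$\Phi=(V,u)$ such that $A\subset I_\Phi^0\cup I_\Phi^+$ and $j$ is supported on tight elements.
It follows that the coefficient we want is the leading coefficient of $p$ times
$(1-y)^{-q}R_\ell(y)$, where
\begin{equation}\label{eq:R}
R_\ell(y)=\sum_\Phi\ \sum_{\substack{A^0\subset I_\Phi^0\\A^+\subset I_\Phi^+}}
(1-y)^{|A^0|}(y-1)^{|A^+|}\sum_{(b,j)}\ind(A^0\cup A^+,j)^2\,z_j^0(y).
\end{equation}
The inner sum is over $b\in\ZZ_{>0}^{A^0}$ and over $j$ supported on elements tight for $\Phi$,
subject to $(A^0\cup A^+,j)\in\mathscr P$, $\kappa(j)=\ell$ and $\rho(b+\jb)=0$. Every term of
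\eqref{eq:R} does occur. Indeed, (c) applied to a vertex of $\Pi_{A^0,-\rho(\jb)}$ shows that
$(A^0\cup A^+,j)$ has $\rk=q$ and $\df=0$, and that $u\in\mathscr U$.

\smallskip\noindent\emph{Step 3: the leading coefficient in $y$.}
We use Notation \ref{not:E} and take $\ell=\kappa_0\nu$. By \eqref{eq:z0},
$\deg z_j^0\leq\sum_{|m|\geq2}j_m$. For the $j$ in \eqref{eq:R} we deduce the following.
\begin{itemize}
\item If $\supp j\subset\EEE_\Phi$, then $z_j^0$ is monic of degree $\delta\nu$, because
$\gamma_{e_P}=-1$.
\item If $\supp j\not\subset\EEE_\Phi$, then $\delta=1$ and $\deg z_j^0<\nu$.
\item If $\EEE_\Phi=\varnothing$, then $\delta=1$ and $\deg z_j^0\leq\nu\kappa_0/(\kappa_0+1)$.
\end{itemize}
Let $M$ be the maximum of $|I_\Phi^0|+|I_\Phi^+|$ over the flats with
$\EEE_\Phi\neq\varnothing$, and let $\mathscr F$ be the set of those flats that attain it. For
large $\nu$, the coefficient of $y^{M+\delta\nu}$ in $R_{\kappa_0\nu}$ is
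\[
\phi(\nu)=\sum_{\Phi\in\mathscr F}(-1)^{|I_\Phi^0|}
\sum_{\varnothing\neq\EEE\subset\EEE_\Phi}\iota_\Phi(\EEE)^2\,N_{\Phi,\EEE}(\nu).
\]
Here $\iota_\Phi(\EEE)$ is the index in $N\cap V$ of the lattice generated by $\rho(\EEE)$ and
the $\rho_\alpha$, $\alpha\in I_\Phi^0\cup I_\Phi^+$. The number $N_{\Phi,\EEE}(\nu)$ counts
the lattice points with positive coordinates in $\nu\Delta_{\Phi,\EEE}$, where
\[
\Delta_{\Phi,\EEE}=\Big\{(b,j)\in\RR_{\geq0}^{I_\Phi^0}\times\RR_{\geq0}^{\EEE}\ \Big|\
\sum_mj_m=1,\ \rho(b+\jb)=0\Big\}.
\]

\smallskip\noindent\emph{Step 4: reciprocity.}
Since $I^0_\Phi$ is pointed, $\Delta_{\Phi,\EEE}$ is a rational polytope. By Proposition
\ref{prop:tight}(2), it contains a point with positive coordinates. So such points form its
relative interior, and its dimension is $|I_\Phi^0|-q+|\EEE|-1$.

Choose $\nu_0\geq1$ such that $\mu\nu_0\in\ZZ$ and all the $\nu_0\Delta_{\Phi,\EEE}$ have
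integral vertices. By Ehrhart's theorem and Ehrhart--Macdonald reciprocity
\cite[Chapters 3 and 4]{BR07}, the number of lattice points in the relative interior of the
dilates of a lattice polytope $\Delta$ is a polynomial in the dilation factor, with constant
term $(-1)^{\dim\Delta}$. On the positive multiples of $\nu_0$, the function $\phi$ is thus a
polynomial with constant term
\[
(-1)^q\sum_{\Phi\in\mathscr F}\ \sum_{\varnothing\neq\EEE\subset\EEE_\Phi}
(-1)^{|\EEE|-1}\,\iota_\Phi(\EEE)^2 .
\]
Consider the homomorphisms $N\cap V\to(\QQ/\ZZ)^2$ that vanish on the $\rho_\alpha$ with
$\alpha\in I_\Phi^0\cup I_\Phi^+$. Exactly $\iota_\Phi(\EEE)^2$ of them vanish on $\rho(\EEE)$.
By inclusion--exclusion, the inner sum counts those that vanish on at least one element of
$\rho(\EEE_\Phi)$. The zero map is one of them, so each inner sum is positive. Hence
$\phi(\nu)\neq0$ for all large multiples $\nu$ of $\nu_0$.
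\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Let $p_0\in\ZZ[t]$ be non-zero and write $p_0(t)\zeta(T)=\sum\mathfrak a'_it^i$. If the
assertion fails for $p_0$, then $\dim\mathfrak a'_i+i/\mu_X\to-\infty$. This property is
preserved by multiplication by $D(t,\dots,t)$. That contradicts Proposition \ref{prop:lower}
for $\lambda=|\cdot|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
The set of points at which $D\zeta$ converges is convex, and it contains a neighbourhood of
$0$. If it contains $\lambda_1$ with $\mu(\lambda_1)>1$, then it contains a neighbourhood of
$\lambda_1/\mu(\lambda_1)$. This neighbourhood contains a point $\lambda/\mu(\lambda)$ with
$\lambda$ admissible. For this $\lambda$ and $p_0=1$, we get
$\dim\mathfrak b_i+i/\mu(\lambda)\to-\infty$ as $i\to+\infty$. Again this contradicts
Proposition \ref{prop:lower}.
\end{proof}

\section{Twisted families in positive genus}\label{sec:twist}

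It remains to prove the lower bound in Theorem \ref{thmC}. Since all degrees $x\in N$ are
allowed, we can multiply by polynomials and so isolate one extremal relation.

\begin{proof}[Proof of the lower bound in Theorem \ref{thmC}]
Let $g\geq1$, $\lambda=|\cdot|$ and $\eta=1/\mu_X$. With Notation \ref{not:E}, choose a
critical flat $\Phi=(V,u)$ and $m_0\in\EEE_\Phi$. By Proposition \ref{prop:tight}(2) and (c),
there is a basis $B\subset I^0_\Phi$ of $V$ such that $-\rho(m_0)$ is interior to $\cone(B)$.
Choose a rational $s\in\KKK(B)$. It has the form $(1-\eta)|\cdot|+u'\circ\rho$, for a linear
form $u'$ on $N_\QQ$.

Substitute $T_\alpha=L^{-s_\alpha}\xi_\alpha$, where $\xi_\alpha=\tau z^{\rho_\alpha}$ lies in
the group algebra of $\ZZ\oplus N$. By \eqref{eq:euler},
\[
\prod_{m\in\SSS}Z(\TT^m)^{\gamma_m}=\sum_{x\in N}L^{-u'(x)}\,(\HD\zeta_x)(L^{\eta-1}\tau)\,z^x .
\]
Let $H$ be the product of this series with
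$\prod_{s_\alpha<1}L^{-g(1-s_\alpha)}(1-LT_\alpha)$. Its coefficients lie in
$\QQ(y)[[L^{-1/e}]]$ for some $e\geq1$. Its reduction modulo $L^{-1/e}$ is the finite product
\[
\overline H=\prod_{s_\alpha<1}(-y\xi_\alpha)^g\
\prod_{s_\alpha=0}\frac{(1-\xi_\alpha/y)^g}{1-\xi_\alpha}\
\prod_{\substack{m\in\SSS\\s(m)=1}}\left(\frac{(1-y\xi^m)^g}{1-\xi^m}\right)^{\gamma_m},
\]
expanded as a power series in $\tau$.

Suppose that the lower bound fails for every $x$. Then the coefficient of each $z^x$ in
$(L^{-a\eta}-\tau^a)^rH$ is a series in $\tau$ whose coefficients tend to zero. So the
coefficient of each $z^x$ in $\overline H$ is a polynomial in $\tau$. This property is
preserved when we multiply by polynomials in the $\xi_\alpha$.

Put $\omega_0=y^\delta\xi^{m_0}$, and let $\omega_1,\dots,\omega_q$ be the $\xi_\beta$ with
$\beta\in B$. As $g\geq1$, each $1-\omega_i$ occurs in the displayed denominator of
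$\overline H$. Multiply by all the other factors of the denominator. The property then holds
for
\[
H_0\Big/\prod_{i=0}^q(1-\omega_i),
\]
where $H_0$ is the displayed numerator.

The exponents of the $\omega_i$ in $\ZZ\oplus N$ are linearly independent. Moreover, some
product $\omega=\prod\omega_i^{n_i}$ with all $n_i>0$ does not involve $z$. Let $\varpi$ be a
monomial. For large $\nu$, the coefficient of $\varpi\omega^\nu$ in the last series is the sum
of the coefficients in $H_0$ of the monomials $\varpi\prod\omega_i^{l_i}$, $l_i\in\ZZ$. All
these sums must vanish. So $H_0$ lies in the ideal of $\QQ(y)[\ZZ\oplus N]$ generated by the
$1-\omega_i$.

Now evaluate at
\[
\xi_\alpha=y^{-\delta(1-s_\alpha)/\kappa_0}\,\chi(\rho_\alpha),
\]
where $\chi$ is a generic character of $N/(N\cap V)$. This is allowed because
$1-s_\alpha=\eta-u'(\rho_\alpha)$. All the $\omega_i$ take the value $1$, so some binomial
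factor of $H_0$ must vanish. The factors attached to an $m$ with $\rho(m)\notin V$ do not
vanish, since $\chi$ is generic. When $\rho(m)\in V$, there are three cases.
\begin{itemize}
\item If $m=e_\alpha$ and $s_\alpha=0$, then $1-\xi_\alpha/y=1-y^{-1-\delta/\kappa_0}\neq0$.
\item If $m=e_\alpha$ and $s_\alpha=1$, then $1-y\xi_\alpha=1-y\neq0$.
\item If $|m|\geq2$, then $m$ is tight, so $\delta=1$ and $\xi^m=y^{-\kappa(m)/\kappa_0}\neq1$.
The binomial $1-y\xi^m$ vanishes only if $m\in\EEE_\Phi$. In that case $\gamma_m=-1$, and this
binomial belongs to the denominator.
\end{itemize}
So no factor of $H_0$ vanishes, a contradiction.
\end{proof}

\end{document}
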